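\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfeta}{\boldsymbol{\eta}}

\title[Modular inverses and rational points on cubic surfaces]{Spacing of modular inverses and rational points on cubic surfaces of types $\mathbf{A}_3$ and $\mathbf{A}_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 14G05}

\begin{document}

\begin{abstract}
We bound a second moment and a third moment describing the spacing of modular inverses. We deduce that a split cubic surface of singularity type $\mathbf{A}_4$ has $O(B^{19/18+\eps})$ rational points of height at most $B$ outside its lines, and that every split cubic surface of type $\mathbf{A}_3$ has $O(B^{6/5+\eps})$ such points. The exponent predicted by Manin's conjecture is $1$.
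\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the rational points of the cubic surface $V\subset\mathbb{P}^3$ given by
\[
x_0x_1x_2=x_3(x_1^2+x_2x_3-x_2^2),
\]
and of the cubic surfaces $V_{a,b}$ given, for non-zero integers $a$ and $b$, by
\[
x_0x_1x_2=(ax_1+bx_2)\,x_3(x_3-x_1-x_2).
\]
By the classification of Bruce and Wall \cite{BW}, the only singular point of these surfaces is $(1:0:0:0)$. It has type $\mathbf{A}_4$ on $V$ and type $\mathbf{A}_3$ on $V_{a,b}$. Over $\overline{\Q}$ there is a single cubic surface of type $\mathbf{A}_4$. Those of type $\mathbf{A}_3$ have one modulus, and any of them which is split over $\Q$ becomes some $V_{a,b}$ after a linear change of variables.

The surface $V$ contains six lines. Their complement $U$ is defined by
\[
x_1x_2x_3(x_3-x_2)\neq0.
\]
The surface $V_{a,b}$ contains ten lines. Their complement $U_{a,b}$ is defined by
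\[
x_1x_2x_3(x_3-x_1)(x_3-x_2)(x_3-x_1-x_2)(ax_1+bx_2)\neq0.
\]
The height of a point with coprime integer coordinates is $\max_i|x_i|$. We write $N_U(B)$ and $N_{U_{a,b}}(B)$ for the numbers of rational points of height at most $B$ in these open sets. According to Manin's conjecture \cite{FMT}, each is asymptotic to $cB\log(B)^6$, for a constant $c$ described by Peyre \cite{Pey}.

The difficulty of the conjecture for a cubic surface is usually measured by the number $N$ of $(-2)$-curves on its minimal desingularization: the smaller $N$ is, the harder the problem. For $N=4$, the expected order of magnitude was obtained by Heath-Brown \cite{HB03} for Cayley's surface and by Browning \cite{Bro} for a surface of type $\mathbf{D}_4$. Le Boudec \cite{LB} then proved the conjecture for the latter, and a recent preprint of Zhao \cite{Zhao} is devoted to the asymptotic formula for the former. For $N=0$, Heath-Brown \cite{HB97} proved the bound $O(B^{4/3+\eps})$ when there are three coplanar rational lines.

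Le Boudec singled out the other surfaces with $N=4$, and those with $1\leq N\leq3$, as the next obstacle. He observed that even sharp upper bounds are in doubt when $1\leq N\leq 3$. We know of no published exponent smaller than $4/3$ for the types $\mathbf{A}_4$ and $\mathbf{A}_3$. Table 1 places our results among those just mentioned.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Singularity type & $N$ & Lines & Result\\
\hline\hline
none (three coplanar rational lines) & $0$ & $27$ & $O(B^{4/3+\eps})$ \cite{HB97}\\
\hline
$\mathbf{A}_3$ & $3$ & $10$ & $O(B^{6/5+\eps})$ [\textbf{this paper}]\\
\hline
$4\mathbf{A}_1$ & $4$ & $9$ & \cite{HB03}, \cite{Zhao}\\
\hline
$\mathbf{A}_4$ & $4$ & $6$ & $O(B^{19/18+\eps})$ [\textbf{this paper}]\\
\hline
$\mathbf{D}_4$ & $4$ & $6$ & \cite{Bro}, \cite{LB}\\
\hline
\end{tabular}

\medskip
\textsc{Table} 1. Some cubic surfaces with $N\leq4$.
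\end{center}

We outline the method for $V$. The variables attached to the $(-2)$-curves play a secondary role, so suppose here that they equal $1$. The problem is then to count the solutions of
\begin{equation}\label{core}
u_1m_1-u_2m_2=\ell^2,\qquad u_1u_2^2+y^2m_1\equiv0 \pmod{\ell},
\end{equation}
where $\ell$, $y$ and $u_1u_2$ have sizes $L$, $Y$ and $LY$, where $u_1m_1\ll L^2$, and where $L^2Y=B$. Counting along the conic bundles of $V$ is efficient if $Y\geq L$ or $Y\leq L^{1/2}$. Between these limits there are more conics than expected points, and at $Y=L^{2/3}$ this approach only gives $B^{9/8+\eps}$.

We instead eliminate $m_1$ and $m_2$, which turns \eqref{core} into
\[
\left\|\frac{\ell\,\overline{u_1}}{u_2}-\frac{\beta\,\overline{y}^{\,2}}{\ell}\right\|\ll\frac1Y,\qquad \beta\equiv u_1u_2\pmod \ell .
\]
For given $\ell$ and $\beta$, this asks for near coincidences between two sets of fractions which have no variable in common. H\"older's inequality separates the two sets. For the first we bound the number of close pairs. This is a congruence version of the second spacing problem of Bombieri and Iwaniec \cite{BI}, and we adapt their idea of attaching a matrix to each pair. For the second set we bound the number of close triples, and obtain the expected bound on average over $\ell$ (lemma \ref{third}). This is the key step. It rests on the familiar device of divisor switching: three close fractions force $\ell$ to divide an integer which does not involve $\beta$.

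Our main result is the following.

\begin{theorem}\label{A4}
For any fixed $\eps>0$, we have
\[
N_U(B)\ll B^{19/18+\eps}.
\]
\end{theorem}

On $V_{a,b}$ the same separation occurs, and both sets of fractions are of the first kind.

\begin{theorem}\label{A3}
For any fixed non-zero integers $a,b$ and any fixed $\eps>0$, we have
\[
N_{U_{a,b}}(B)\ll B^{6/5+\eps}.
\]
\end{theorem}

Both theorems are unconditional. They fall short of Manin's conjecture, and also of the linear bound $O(B^{1+\eps})$. The whole loss comes from the factor $D$ in lemma \ref{second}: if it could be replaced by $1$, the proofs below would give the exponent $1+\eps$ in both cases.

Section 2 contains the moment estimates, and section 3 the parametrization of the points of $U$. Theorems \ref{A4} and \ref{A3} are proved in sections 4 and 5.

Throughout, $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, $a$ and $b$. We write $n\sim X$ for $X\leq n<2X$, we write $\|\theta\|$ for the distance from $\theta$ to $\Z$, and we put $\mathrm{e}(\theta)=\exp(2\pi i\theta)$. A bar denotes an inverse modulo the relevant denominator or modulus. We use the divisor bound freely, as well as the fact that a unit modulo $\ell$ has $O(\ell^\eps)$ square roots.

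\section{Preliminaries}

\subsection{Two classical lemmas}

The first lemma is a form of a result of Heath-Brown \cite{HB84}.

\begin{lemma}\label{lattice}
Let $\mathcal{R}\subset\R^2$ be a parallelogram centred at the origin, and let $q\geq1$ be an integer. Let $\mathcal{A}\subset\mathcal{R}$ be a set of primitive integer vectors such that $q$ divides the determinant of any two of them. Then
\[
\#\mathcal{A}\ll1+\frac{\operatorname{area}(\mathcal{R})}{q}.
\]
\end{lemma}

\begin{proof}
If $\mathcal{A}$ lies on a line through the origin, then $\#\mathcal{A}\leq2$. Otherwise it generates a lattice $\Lambda$ of determinant at least $q$, whose two successive minima with respect to $\mathcal{R}$ are at most $1$. Minkowski's second theorem then gives $\#(\Lambda\cap\mathcal{R})\ll\operatorname{area}(\mathcal{R})/q$.
\end{proof}

\begin{lemma}\label{fejer}
Let $(\theta_i)$ be a finite family of real numbers and put $T(h)=\sum_i\mathrm{e}(h\theta_i)$. For $H\geq1$ and fixed $C\geq1$, we have
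\begin{align}
\#\{i:\|\theta_i\|\leq C/H\}&\ll\frac1H\sum_{|h|\leq H}|T(h)|,\label{F1}\\
\#\{(i,j):\|\theta_i-\theta_j\|\leq1/H\}&\asymp\frac1H\sum_{|h|\leq H}|T(h)|^2.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
The Fej\'er kernel $F_M(\theta)=\sum_{|h|<M}(1-|h|/M)\mathrm{e}(h\theta)$ is non-negative. It is $\gg M$ for $\|\theta\|\leq1/(2M)$, and it is always $\ll M/(1+M^2\|\theta\|^2)$. The choice $M=\max(1,\lfloor H/(2C)\rfloor)$ gives the upper bounds for both cardinalities.

For the remaining inequality, take $M=\lceil2H\rceil$. Cut $\R/\Z$ into $M$ equal arcs, containing $n_1,\dots,n_M$ of the $\theta_i$. Since $2n_\mu n_\nu\leq n_\mu^2+n_\nu^2$, we have
\[
\sum_{|h|\leq H}|T(h)|^2\leq2\sum_{i,j}F_M(\theta_i-\theta_j)\ll M\sum_\nu n_\nu^2 .
\]
The last sum is at most the left-hand side of \eqref{F2}.
\end{proof}

\subsection{A second moment}

Let $\ell\geq1$ be an integer and let $U_1,U_2\geq1$. Let $\mathcal{U}(\ell)$ be the set of $(u_1,u_2)$ such that $u_i\sim U_i$ and such that $u_1,u_2,\ell$ are pairwise coprime. For $h\in\Z$ and $\beta\in\Z/\ell\Z$, we set
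\[
S(h,\beta)=\sum_{\substack{(u_1,u_2)\in\mathcal{U}(\ell)\\ u_1u_2\equiv\beta\ (\mathrm{mod}\ \ell)}}\mathrm{e}\left(\frac{h\ell\,\overline{u_1}}{u_2}\right).
\]

\begin{lemma}\label{second}
Assume that $1/\ell\leq U_1/U_2\leq\ell$, that $U_1U_2\leq K$, and that $1\leq H\ll K/\ell$. Then
\[
\sum_{|h|\leq H}\ \sum_{\beta\ (\mathrm{mod}\ \ell)}|S(h,\beta)|^2\ll\frac{K^{2+\eps}}{\ell}\,D,
\qquad\text{where}\quad D=\min\left(\frac K\ell,\ 1+\frac{\ell^2}K\right).
\]
\end{lemma}

\begin{proof}
We may increase $H$ to $\max(H,K/\ell)$. By \eqref{F2}, the sum is $\ll PK/\ell$, where $P$ counts the pairs $(u_1,u_2),(u_1',u_2')\in\mathcal{U}(\ell)$ such that
\begin{equation}\label{pairs}
u_1u_2\equiv u_1'u_2'\pmod\ell,\qquad
\left\|\frac{\ell\,\overline{u_1}}{u_2}-\frac{\ell\,\overline{u_1'}}{u_2'}\right\|\leq\frac{\ell}{U_1U_2}.
\end{equation}
Since $\ell\ll K$, the congruence alone gives $P\ll K^{2+\eps}/\ell$. It remains to prove that
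\begin{equation}\label{Pbound}
P\ll K^\eps(K+\ell^2).
\end{equation}

To each pair we attach integer vectors $\mathbf{w}_i=(u_i,r_i)$ and $\mathbf{w}_i'=(u_i',r_i')$, for $i=1,2$, with
\[
\det(\mathbf{w}_1,\mathbf{w}_2)=\det(\mathbf{w}_1',\mathbf{w}_2')=\ell .
\]
These vectors are primitive, because their first coordinates are coprime to $\ell$. The slope $r_2/u_2$ can be any representative of $\ell\,\overline{u_1}/u_2$ modulo $1$, and $r_2/u_2-r_1/u_1=\ell/(u_1u_2)$. By \eqref{pairs}, we can therefore arrange that the four slopes lie within $O(\ell/(U_1U_2))$ of each other.

Put $m_{ij}=\det(\mathbf{w}_i,\mathbf{w}_j')$. Then
\begin{equation}\label{matrix}
m_{12},m_{21}\ll\ell,\qquad m_{11}m_{22}-m_{12}m_{21}=\ell^2,
\end{equation}
and Cramer's rule gives
\begin{equation}\label{cramer}
\ell u_j'=m_{1j}u_2-m_{2j}u_1\qquad(j=1,2).
\end{equation}

Suppose that $m_{22}=0$. Then $\mathbf{w}_2=\mathbf{w}_2'$, so that $u_2'=u_2$ and $u_1'\equiv u_1\pmod{u_2}$. By \eqref{pairs} we also have $u_1'\equiv u_1\pmod\ell$. The number of such pairs is
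\[
\ll U_1U_2\left(1+\frac{U_1}{\ell U_2}\right)\ll K .
\]
The case $m_{11}=0$ is symmetric.

Suppose now that $m_{11}m_{22}\neq0$. The greatest common divisor of the $m_{ij}$ divides $\ell$, and we write it as $\ell/k$. By \eqref{matrix}, for given $k$ there are $O(k^2)$ choices of $(m_{12},m_{21})$, and hence $O(k^{2}\ell^\eps)$ matrices $(m_{ij})$. Fix one of them.

Writing $\mathbf{u}$ and $\mathbf{u}'$ for the two members of the pair, \eqref{cramer} reads $k\mathbf{u}'=M\mathbf{u}$, where $M$ is a primitive integer matrix of determinant $k^2$. In particular $\mathbf{u}$ determines $\mathbf{u}'$. The Smith normal form of $M$ provides two bases $\mathbf{b}_1,\mathbf{b}_2$ and $\mathbf{b}_1',\mathbf{b}_2'$ of $\Z^2$, with $M\mathbf{b}_1=\mathbf{b}_1'$ and $M\mathbf{b}_2=k^2\mathbf{b}_2'$. Hence
\[
\mathbf{u}=ks\,\mathbf{b}_1+t\,\mathbf{b}_2,\qquad \mathbf{u}'=s\,\mathbf{b}_1'+kt\,\mathbf{b}_2'
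\]
for some $s,t\in\Z$. Modulo $k$ we obtain $u_1u_2\equiv\gamma t^2$ and $u_1'u_2'\equiv\gamma's^2$, where $\gamma$ and $\gamma'$ depend only on $M$.

These two products are congruent units modulo $k$. So $s\overline{t}$ lies in one of $O(k^\eps)$ classes modulo $k$. Two vectors $\mathbf{u}$ giving the same class have determinant divisible by $k^2$. By lemma \ref{lattice}, the matrix accounts for $O(k^\eps(1+K/k^2))$ pairs. Summing over the matrices and over $k\mid\ell$ proves \eqref{Pbound}.
\end{proof}

\subsection{A third moment}

\begin{lemma}\label{third}
Let $L,Y,J\geq1$. Consider the tuples $(\ell,\beta,y_1,y_2,y_3)$ with $\ell\sim L$, $\beta\in(\Z/\ell\Z)^\times$, $1\leq y_i\leq Y$ and $\gcd(y_i,\ell)=1$. The number of those which satisfy
\[
\left\|\frac{\beta(\overline{y_i}^{\,2}-\overline{y_1}^{\,2})}{\ell}\right\|\leq\frac JL\qquad(i=2,3)
\]
is $\ll(LYJ)^\eps\,Y(L+YJ)^2$.
\end{lemma}

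\begin{proof}
We omit the factors $(LYJ)^\eps$. For $i=2,3$, let $j_i$ be a residue of $\beta(\overline{y_i}^{\,2}-\overline{y_1}^{\,2})$ modulo $\ell$ of least absolute value, and put $d_i=y_1^2-y_i^2$. Then $|j_i|\leq2J$, and
\begin{equation}\label{beta}
\beta d_i\equiv j_iy_1^2y_i^2\pmod\ell .
\end{equation}
Moreover $d_i=0$ implies $j_i=0$.

If $j_2=j_3=0$, then $y_1^2\equiv y_2^2\equiv y_3^2\pmod \ell$. The number of such tuples is
\[
\ll L^2Y(1+Y/L)^2=Y(L+Y)^2 .
\]

Assume from now on that $(j_2,j_3)\neq(0,0)$, so that $d=\gcd(d_2,d_3)$ is non-zero. Put $k=\gcd(\ell,d)$. By \eqref{beta}, $k$ divides $j_2$ and $j_3$, and the other variables leave at most $k$ values for $\beta$. Eliminating $\beta$ from \eqref{beta}, we find that $\ell$ divides
\[
\Delta=j_2y_2^2d_3-j_3y_3^2d_2 .
\]

Suppose that $\Delta\neq0$. We choose $y_1,y_2,y_3$, then a divisor $k$ of $d$, then one of the $O(J^2/k^2)$ non-zero vectors $(j_2,j_3)$ divisible by $k$, then a divisor $\ell$ of $\Delta$, and finally $\beta$. This gives $\ll Y^3J^2$ tuples.

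Suppose that $\Delta=0$. By symmetry we may assume that $j_2\neq0$, and hence that $d_2\neq0$. The equation $\Delta=0$ shows that $y_3^2$ divides the non-zero integer $j_2y_1^2y_2^2$. It also determines $j_3$ from $y_1,y_2,y_3,j_2$. So there are $\ll JY^2$ choices for $(y_1,y_2,y_3,j_2,j_3)$. For each of them, the number of $(\ell,\beta)$ is at most $\sum_{\ell\sim L}\gcd(\ell,d)\ll L$. This gives $\ll LJY^2$ tuples.

Each of the three contributions is $\ll Y(L+YJ)^2$.
\end{proof}

\section{The universal torsor}

In the next lemma, $\eta_1,\dots,\eta_4$ correspond to the four $(-2)$-curves, and $\ell,y,u_1,u_2,m_1,m_2$ to the six lines of $V$. We derive the parametrization directly and make no use of its geometric meaning. We abbreviate
\[
\bfeta=(\eta_1,\eta_2,\eta_3,\eta_4),\quad t=\eta_1\eta_2\eta_3\eta_4,\quad c=\eta_1^2\eta_2,\quad g=\eta_2\eta_3^2\eta_4,\quad u=u_1u_2 .
\]

The points of $U$ at which $x_1^2+x_2x_3-x_2^2$ or $x_1^2+x_2x_3$ vanishes project injectively to two smooth plane conics. They contribute $O(B)$ to $N_U(B)$. We call $U'$ the complement of these two curves in $U$.

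\begin{lemma}\label{torsor}
Let $(x_0,\dots,x_3)$ be coprime integers, with $x_2>0$, representing a point of $U'$. There exist positive integers $\eta_1,\dots,\eta_4,\ell,y,u_1,u_2$ and non-zero integers $m_1,m_2,p_1,p_2$ such that
\begin{equation}\label{coords}
|x_1|=t\eta_1\eta_2\eta_3\ell u,\qquad x_2=tg\ell^2y,\qquad x_3=tyu_1m_1,
\end{equation}
and
\begin{align}
u_1m_1-u_2m_2&=g\ell^2,\label{T1}\\
cu_1^2u_2+\eta_4y^2m_2&=\ell p_1,\label{T2}\\
cu_1u_2^2+\eta_4y^2m_1&=\ell p_2,\label{T3}\\
u_1p_2-u_2p_1&=\eta_4gy^2\ell.\label{T4}
\end{align}
They satisfy
\begin{equation}\label{gcd}
\gcd(u_1,u_2)=\gcd(u,g\ell y)=\gcd(c,\eta_4y)=\gcd(\ell,c\eta_4ym_1m_2)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $(x_1,x_2,x_3)=t_0(z_1,z_2,z_3)$, with $t_0>0$ and $\gcd(z_1,z_2,z_3)=1$. Let $y=\gcd(z_2,z_3)$, and write $z_2=yn$ and $z_3=yf$. Thus $\gcd(z_1,y)=\gcd(n,f)=1$.

Set $u_1=\gcd(z_1,f)$ and $u_2=\gcd(z_1,f-n)$. These integers are coprime to each other and to $ny$. We can write
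\[
z_1=zu_1u_2,\qquad f=u_1m_1,\qquad f-n=u_2m_2 .
\]
Here $m_1m_2\neq0$, and $\gcd(z,ym_1m_2)=\gcd(n,um_1m_2)=1$. The equation of $V$ becomes
\begin{equation}\label{fraction}
\frac{x_0}{t_0}=\frac{m_1(z^2u_1^2u_2+ny^2m_2)}{zn},
\end{equation}
where the left-hand side is in lowest terms.

Let $p$ be a prime dividing $zn$. Let $i$, $j$ and $\tau$ be the $p$-adic valuations of $z$, $n$ and $t_0$. From \eqref{fraction} and the coprimality conditions, we have $\tau=i$ if $j<2i$, we have $\tau=j-i$ if $j>2i$, and we have $0\leq\tau\leq i$ if $j=2i$. We define $\bfeta$ and $\ell$ by prescribing the following valuations.
\[
\begin{array}{c|ccccc}
 &\eta_1&\eta_2&\eta_3&\eta_4&\ell\\ \hline
j\leq i& i-j&j&0&0&0\\
i<j<2i&0&2i-j&j-i&0&0\\
j=2i&0&0&\tau&0&i-\tau\\
j>2i&0&0&i&j-2i&0
\end{array}
\]
Then $|z|=\eta_1\eta_2\eta_3\ell$, $n=g\ell^2$ and $t_0=t$. This proves \eqref{coords}, \eqref{T1} and \eqref{gcd}.

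The equality \eqref{fraction} now reads $\ell x_0=\pm m_1(cu_1^2u_2+\eta_4y^2m_2)$. Since $\gcd(\ell,m_1)=1$, we obtain \eqref{T2}. Next, \eqref{T1} gives
\[
u_1(cu_1u_2^2+\eta_4y^2m_1)-u_2\ell p_1=\eta_4gy^2\ell^2,
\]
from which \eqref{T3} and \eqref{T4} follow. Finally, $p_1$ and $p_2$ are non-zero rational multiples of $x_1^2+x_2x_3-x_2^2$ and $x_1^2+x_2x_3$ respectively, so they do not vanish.
\end{proof}

A solution of this system comes from at most two points of $U'$. The system \eqref{T1}--\eqref{gcd} is also unchanged if we exchange $(u_1,m_1,p_1)$ with $(u_2,m_2,p_2)$ and replace $g$ by $-g$. The sign of $g$ plays no part in the counting arguments below, so we may use this symmetry in them.

\section{Proof of the main theorem}

\subsection{Restriction of the domain}

Take a point of $U'$ of height at most $B$, with $x_2>0$. Put
\[
\xi_1=|x_1|/B,\qquad \xi_2=x_2/B,\qquad s=x_3/x_2 .
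\]
The height condition is
\begin{equation}\label{height}
\xi_1\leq 1,\qquad \xi_2\leq 1,\qquad |s|\xi_2\leq1,\qquad |s|\cdot|\xi_1^2+\xi_2^2(s-1)|\leq\xi_1 .
\end{equation}

\begin{lemma}\label{domain}
There exist integer powers of two $v$ and $w$, with $1/B\leq v\leq w\leq1$ and $w^2\ll v$, such that
\[
\xi_1\leq w,\qquad \xi_2\leq v,\qquad |s|\ll\frac1v,\qquad\min(|s|,|s-1|)\ll\frac{\xi_1}{vw}.
\]
\end{lemma}

\begin{proof}
It is enough to find real numbers $v,w$ with these properties and to round them up.

If $\xi_1^2>4\xi_2$, then $\xi_2^2|s-1|\leq2\xi_2\leq\xi_1^2/2$. So \eqref{height} gives $|s|\leq2/\xi_1$, and we take $v=w=\xi_1$.

If $\xi_1^2\leq4\xi_2$ and $\xi_1\geq\xi_2$, we take $v=\xi_2$ and $w=\xi_1$.

If $\xi_1<\xi_2$, then \eqref{height} gives $\xi_2^2|s(s-1)|\leq\xi_1+|s|\xi_1^2\leq2\xi_1$. Since $\max(|s|,|s-1|)\geq1/2$, we can take $v=w=\xi_2$.
\end{proof}

\subsection{Setting up}

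We fix $v$ and $w$, together with dyadic ranges $\eta_i\sim E_i$, $\ell\sim L$ and $u_i\sim U_i$. There are $O(\log(2B)^9)$ such choices. Let $\N$ be the number of points belonging to one of them, and assume that $\N\neq0$. We must show that $\N\ll B^{19/18+\eps}$.

Set $G=E_1E_2E_3E_4$ and
\[
W=\frac{E_2E_3^2E_4L^2}{v},\qquad Y=\frac{B}{GW},\qquad K=\frac{wB}{GE_1E_2E_3L},\qquad H=\frac{KL}{W}.
\]
We have $s=u_1m_1/(g\ell^2)$, $s-1=u_2m_2/(g\ell^2)$ and $\xi_1\asymp uw/K$. So \eqref{coords} and lemma \ref{domain} give
\begin{equation}\label{sizes}
y\leq Y,\qquad U_1U_2\leq u\leq K,\qquad u_1m_1\ll W,\qquad u_2m_2\ll W,
\end{equation}
and
\begin{equation}\label{small}
\min\left(\frac{|m_1|}{u_2\ell},\frac{|m_2|}{u_1\ell}\right)\ll\frac1H .
\end{equation}

From the definitions,
\[
H=\frac{wY}{E_1E_2E_3},\qquad \frac KY=\frac wv\cdot\frac{E_3E_4L}{E_1},\qquad E_1^2E_2K^2=\frac{w^2}{v}E_4Y^2W .
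\]
We therefore have the relations
\begin{gather}
GYW=B,\qquad L^2Y\leq B,\qquad gH\ll K/L,\label{rel1}\\
E_1H\leq Y,\qquad E_1K\geq E_4LY,\qquad cK^2\ll E_4Y^2W.\label{rel2}
\end{gather}

\subsection{Counting along conics}

Each bound of the next lemma comes from a conic bundle on $V$.

\begin{lemma}\label{conics}
We have
\begin{align}
\N&\ll B^{1+\eps}\left(1+\frac LY\right),\label{CA}\\
\N&\ll B\left(1+L\min\left(\frac{U_1}{U_2},\frac{U_2}{U_1}\right)\right),\label{CB}\\
\N&\ll B^{1+\eps}\left(1+\frac{E_4Y^2}{L}\right).\label{CC}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{CA}, choose $\bfeta$, $\ell$ and the product $u_1m_1$, in $O(GLW)$ ways. By \eqref{T1} and the divisor bound, there remain $O(B^\eps)$ values of $(u_1,m_1,u_2,m_2)$. Then \eqref{T2} places $y$ in $O(B^\eps)$ classes modulo $\ell$. Thus $\N\ll B^\eps GLW(1+Y/L)$, which is \eqref{CA}.

For \eqref{CB}, assume by symmetry that $U_1\geq U_2$. Choose $\bfeta,\ell,y,u_2$ and $m_1\neq0$. By \eqref{sizes}, the number of choices is
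\[
\ll GLYU_2\frac W{U_1}=BL\frac{U_2}{U_1}.
\]
In view of \eqref{gcd}, the equation \eqref{T1} determines $u_1$ modulo $u_2$, and \eqref{T3} determines it modulo $\ell$. So there are $O(1+U_1/(LU_2))$ values of $u_1$, and \eqref{CB} follows.

For \eqref{CC}, assume by symmetry that $U_1\leq U_2$. By \eqref{T2}, \eqref{sizes} and \eqref{rel2},
\[
0<|p_1|=\frac{|cu^2+\eta_4y^2u_2m_2|}{\ell u_2}\ll\frac{E_4Y^2W}{LU_2}.
\]
Fix $\bfeta,y,u_1,p_1$. The primitive vector $(\ell,u_2)$ then determines the solution. By \eqref{T2} and \eqref{T4}, it satisfies
\[
cu_1^2u_2\equiv p_1\ell\pmod{\eta_4y^2},\qquad \eta_4gy^2\ell\equiv-p_1u_2\pmod{u_1}.
\]
By \eqref{gcd}, the two moduli are coprime, $cu_1^2$ is invertible modulo the first, and $\eta_4gy^2$ is invertible modulo the second. Hence any two such vectors have determinant divisible by $\eta_4y^2u_1$.

These vectors lie in the parallelogram defined by $|u_2|\leq2U_2$ and
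\[
|p_1\ell-cu_1^2u_2|\ll\eta_4y^2W/U_2,
\]
whose area is $O(\eta_4y^2W/|p_1|)$. By lemma \ref{lattice}, their number is $O(1+W/(|p_1|U_1))$. Summing over $\bfeta,y,u_1,p_1$, we find
\[
\N\ll GYU_1\left(\frac{E_4Y^2W}{LU_2}+\frac{B^\eps W}{U_1}\right),
\]
which implies \eqref{CC}.
\end{proof}

\subsection{Application of lemmas \ref{second} and \ref{third}}

\begin{lemma}\label{holder}
If $Y\leq L$ and $1/L\leq U_1/U_2\leq L$, then
\[
\N\ll B^{1+\eps}\left(1+\frac{L}{E_4Y}\right)^{1/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{small} and symmetry, it suffices to count the solutions with $m_1\ll u_2\ell/H$. The equations \eqref{T1} and \eqref{T3} determine $m_1$ modulo $u_2$ and modulo $\ell$. Explicitly,
\begin{equation}\label{phase}
\frac{m_1}{u_2\ell}\equiv\frac{m_1\overline{\ell}}{u_2}+\frac{m_1\overline{u_2}}{\ell}\equiv\frac{g\ell\,\overline{u_1}}{u_2}-\frac{\eta_1^2\eta_2\overline{\eta_4}\,u\,\overline{y}^{\,2}}{\ell}\pmod1 .
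\end{equation}
Thus $(\bfeta,\ell,u_1,u_2,y)$ leaves $O(1+1/H)$ values for $m_1$.

If $H\leq1$, this already gives $\N\ll GLKY/H=B$. We now assume that $H\geq1$, so that $K\gg L$ by \eqref{rel1}. We must count the tuples $(\bfeta,\ell,u_1,u_2,y)$ for which the right-hand side of \eqref{phase} is within $O(1/H)$ of an integer.

\emph{Separation of the variables.} Put $H_1=E_1H$ and $G_1=E_2E_3E_4$. By \eqref{rel2}, we have
\[
1\leq H_1\leq Y\leq L .
\]
Cut $\R/\Z$ into $\lceil H_1\rceil$ equal arcs. By a \emph{cell} we mean a tuple
\[
\omega=(\eta_2,\eta_3,\eta_4,\ell,\beta,I),
\]
where the first four entries lie in their dyadic ranges, $\gcd(\eta_2\eta_4,\ell)=1$, $\beta\in(\Z/\ell\Z)^\times$, and $I$ is one of the arcs.

Given $\eta_2,\eta_3,\eta_4,\ell$, consider all the $(\eta_1,u_1,u_2,k)$ with
\[
\eta_1\sim E_1,\qquad \gcd(\eta_1,\ell)=1,\qquad (u_1,u_2)\in\mathcal{U}(\ell),\qquad 0\leq k<\eta_1 .
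\]
To each we attach $\alpha=(\theta+k)/\eta_1$, where $\theta$ is the fractional part of $g\ell\,\overline{u_1}/u_2$. Let $\rho(\omega)$ be the number of those satisfying
\[
\eta_1\eta_2\overline{\eta_4}\,u\equiv\beta\pmod\ell,\qquad\alpha\in I .
\]
Let $r(\omega)$ be the number of $y\leq Y$, coprime to $\ell$, such that $\beta\overline{y}^{\,2}/\ell$ is within $C/H_1$ of $I$. Here $C$ is a sufficiently large absolute constant.

For a solution, put $\beta=\eta_1\eta_2\overline{\eta_4}\,u$. Then \eqref{phase} says that $\|\theta-\eta_1\beta\overline{y}^{\,2}/\ell\|\ll1/H$. Dividing by $\eta_1$, we get $\|\alpha-\beta\overline{y}^{\,2}/\ell\|\ll1/H_1$ for some $k$. Hence, by H\"older's inequality,
\begin{equation}\label{H}
\N^3\ll\Big(\sum_\omega\rho(\omega)r(\omega)\Big)^3\leq\Big(\sum_\omega\rho(\omega)\Big)\Big(\sum_\omega\rho(\omega)^2\Big)\Big(\sum_\omega r(\omega)^3\Big).
\end{equation}

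\emph{The first and third factors.} Clearly
\begin{equation}\label{M1}
\sum_\omega\rho(\omega)\ll G_1LE_1^2K .
\end{equation}
For given $\ell$ and $\beta$, a triple $(y_1,y_2,y_3)$ is counted by $r(\omega)^3$ for $O(1)$ arcs $I$. If it is counted at all, it satisfies the condition of lemma \ref{third} with some $J\asymp L/H_1$. Since $H_1\leq Y$, we obtain
\begin{equation}\label{M3}
\sum_\omega r(\omega)^3\ll B^\eps G_1\frac{L^2Y^3}{H_1^2}.
\end{equation}

\emph{The second factor.} Fix $\eta_2,\eta_3,\eta_4,\ell$. The sum of $\mathrm{e}(h\alpha)$ over $k$ equals $\eta_1\mathrm{e}(h\theta/\eta_1)$ if $\eta_1\mid h$, and vanishes otherwise. So \eqref{F2} gives
\[
\sum_{\beta,I}\rho(\omega)^2\ll\frac1{H_1}\sum_{|h|\leq H_1}\sum_\beta\Bigg|\sum_{\substack{\eta_1\sim E_1,\ \eta_1\mid h\\ \gcd(\eta_1,\ell)=1}}\eta_1S\left(\frac{gh}{\eta_1},\overline{\eta_1\eta_2}\,\eta_4\beta\right)\Bigg|^2 .
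\]

For $h=0$, the sum over $\beta$ is at most $4E_1^2$ times the number of solutions of
\[
\eta_1u_1u_2\equiv\eta_1'u_1'u_2'\pmod\ell .
\]
Since $K\gg L$, it is $\ll B^\eps E_1^4K^2/L$.

For $h\neq0$, the inner sum has $O(B^\eps)$ terms. We apply the Cauchy--Schwarz inequality and write $h=\eta_1h'$. The sum over $h\neq0$ and $\beta$ is then
\[
\ll B^\eps E_1^3\sum_{|h'|\leq H}\sum_\beta|S(gh',\beta)|^2\ll B^\eps E_1^3\frac{K^2}{L}\left(1+\frac{L^2}K\right).
\]
The last step is lemma \ref{second}, which applies because $gH\ll K/L$. Summing over $\eta_2,\eta_3,\eta_4,\ell$, we conclude that
\begin{equation}\label{M2}
\sum_\omega\rho(\omega)^2\ll B^\eps G_1\frac{E_1^4K^2}{H_1}\left(1+\frac{L^2}{E_1K}\right).
\end{equation}

Inserting \eqref{M1}, \eqref{M3} and \eqref{M2} in \eqref{H} yields
\[
\N^3\ll B^\eps\left(\frac{GLKY}{H}\right)^3\left(1+\frac{L^2}{E_1K}\right).
\]
We have $GLKY/H=B$, and $L^2/(E_1K)\leq L/(E_4Y)$ by \eqref{rel2}. This proves the lemma.
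\end{proof}

\subsection{Conclusion}

If $Y>L$, then $\N\ll B^{1+\eps}$ by \eqref{CA}. If $U_1/U_2$ lies outside $[1/L,L]$, then $\N\ll B$ by \eqref{CB}. In the remaining case, \eqref{CC} and lemma \ref{holder} give $\N\ll B^{1+\eps}(1+\lambda)$, where
\[
\lambda=\min\left(\frac{E_4Y^2}{L},\left(\frac{L}{E_4Y}\right)^{1/3}\right).
\]
By \eqref{rel1},
\[
\lambda^{18}\leq\left(\frac{E_4Y^2}{L}\right)^3\left(\frac{L}{E_4Y}\right)^5=\frac{L^2Y}{E_4^2}\leq B .
\]
Thus $\N\ll B^{19/18+\eps}$ in every case, and theorem \ref{A4} is proved.

\section{The surfaces of type $\mathbf{A}_3$}

In this section the letters are given new meanings.

\subsection{Setting up}

Take a point of $U_{a,b}$ with coprime integer coordinates and height at most $B$. Write
\[
(x_1,x_2,x_3)=t(dX,dY,Z),
\]
with $t,d>0$ and $\gcd(X,Y)=\gcd(d,Z)=1$. The integers
\begin{equation}\label{nonzero}
X,\quad Y,\quad aX+bY,\quad Z,\quad Z-dX,\quad Z-dY,\quad Z-dX-dY
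\end{equation}
are non-zero. Moreover $t$ is the denominator, in lowest terms, of
\begin{equation}\label{fraction2}
\frac{x_0}t=\frac{(aX+bY)Z(Z-dX-dY)}{dXY}.
\end{equation}

Put $\ell=\gcd(d,aX+bY)$ and
\begin{align*}
u_1&=\gcd(X,Z),& u_2&=\gcd(X,Z-dY),\\
v_1&=\gcd(Y,Z),& v_2&=\gcd(Y,Z-dX).
\end{align*}
The five integers $u_1,u_2,v_1,v_2,d$ are pairwise coprime. We can therefore write
\[
d=\eta_1\ell,\qquad X=\eta_2u_1u_2,\qquad Y=\eta_3v_1v_2,\qquad Z=u_1v_1z .
\]
These variables determine the point, and they satisfy
\begin{gather}
u_1z\equiv d\eta_3v_2\pmod{u_2},\qquad v_1z\equiv d\eta_2u_2\pmod{v_2},\label{S1}\\
a\eta_2u_1u_2+b\eta_3v_1v_2\equiv0\pmod\ell.\label{S2}
\end{gather}
Since $\gcd(X,Y)=1$, we have $\gcd(\ell,X)\mid b$ and $\gcd(\ell,Y)\mid a$. Hence
\begin{equation}\label{bounded}
\gcd(\ell,a\eta_2)\leq|ab|,\qquad\gcd(\ell,b\eta_3)\leq|ab| .
\end{equation}

The greatest common divisors of the numerator on the right of \eqref{fraction2} with $d$, $X$ and $Y$ divide $\ell$, $bu_1u_2$ and $av_1v_2$ respectively. It follows that $t\gg|\eta_1\eta_2\eta_3|$.

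Let $\N$ be the number of points with $|\eta_i|\sim E_i$, $\ell\sim L$, $u_i\sim U_i$ and $v_i\sim V_i$, and assume that $\N\neq0$. It suffices to show that $\N\ll B^{6/5+\eps}$. Put
\[
G=E_1E_2E_3,\qquad W=\frac BG,\qquad K=U_1U_2,\qquad K'=V_1V_2,\qquad H=\frac{KK'}W .
\]
The height condition gives $dX,dY,Z\ll W$. Consequently
\begin{equation}\label{rel3}
LK\ll B,\qquad LK'\ll B,\qquad E_1E_3H\ll\frac KL,\qquad E_1E_2H\ll\frac{K'}L .
\end{equation}

\subsection{Unbalanced ranges}

\begin{lemma}\label{unbalanced}
If $U_1/U_2$ or $V_1/V_2$ lies outside $[1/L,L]$, then $\N\ll B^{1+\eps}$.
\end{lemma}

\begin{proof}
The substitution $(Z,Y,b)\mapsto(Z-dY,-Y,-b)$ exchanges $u_1$ and $u_2$ and fixes $v_1,v_2,\ell$. It preserves the bounds $dX,dY,Z\ll W$ and the non-vanishing of \eqref{nonzero}. We may also exchange $(X,a)$ with $(Y,b)$. So we can assume that $U_1>LU_2$.

Choose $\eta_1,\eta_2,\eta_3,\ell,u_2,v_1$ and $z\neq0$. The number of choices is
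\[
\ll GLU_2V_1\frac{W}{U_1V_1}=BL\frac{U_2}{U_1}.
\]
The integer $v_1z-d\eta_2u_2=(Z-dX)/u_1$ is non-zero and is divisible by $v_2$. This leaves $O(B^\eps)$ values for $v_2$.

As $d\eta_3v_2$ is coprime to $u_2$, \eqref{S1} determines $u_1$ modulo $u_2$. By \eqref{S2} and \eqref{bounded}, $u_1$ also lies in $O(1)$ classes modulo $\ell$. There are thus $O(U_1/(LU_2))$ values of $u_1$, and the lemma follows.
\end{proof}

\subsection{Conclusion}

We may now assume that both ratios lie in $[1/L,L]$. By \eqref{S1},
\begin{equation}\label{phase2}
\frac{z}{u_2v_2}\equiv\eta_1\eta_3\frac{\ell\,\overline{u_1}}{u_2}+\eta_1\eta_2\frac{\ell\,\overline{v_1}}{v_2}\pmod1,
\end{equation}
and the left-hand side is $O(1/H)$. So the other variables leave $O(1+1/H)$ values for $z$.

Suppose that $H\leq1$. We choose the $\eta_i$, $u_i$ and $v_i$, and then choose $\ell$ among the divisors of $aX+bY\neq0$. This gives $\N\ll B^\eps GKK'/H=B^{1+\eps}$.

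Suppose that $H\geq1$, and fix $\eta_1,\eta_2,\eta_3,\ell$ subject to \eqref{bounded}. Define $S'$ in the same way as $S$, with $V_1,V_2$ in place of $U_1,U_2$. We apply \eqref{F1} to the right-hand side of \eqref{phase2}, retaining only \eqref{S2} and the conditions which define $S$ and $S'$. The number of admissible $(u_1,u_2,v_1,v_2)$ is
\[
\ll\frac1H\sum_{|h|\leq H}\ \sum_{a\eta_2\beta+b\eta_3\beta'\equiv0\ (\mathrm{mod}\ \ell)}|S(h\eta_1\eta_3,\beta)|\,|S'(h\eta_1\eta_2,\beta')| .
\]

By \eqref{bounded}, each $\beta$ is paired with $O(1)$ classes $\beta'$, and conversely. We apply the Cauchy--Schwarz inequality and then lemma \ref{second}, which is permitted by \eqref{rel3}. The expression above is
\[
\ll B^\eps\frac{KK'}{HL}(DD')^{1/2},
\]
where $D$ and $D'$ are the factors of lemma \ref{second} for $K$ and $K'$. Now
\[
D\ll1+\left(\frac KL\right)^{3/5}\left(\frac{L^2}K\right)^{2/5}=1+(KL)^{1/5}\ll B^{1/5},
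\]
and the same bound holds for $D'$. Summing over the $O(GL)$ values of $(\eta_1,\eta_2,\eta_3,\ell)$, we obtain
\[
\N\ll B^{1/5+\eps}\,\frac{GKK'}{H}=B^{6/5+\eps}.
\]
This completes the proof of theorem \ref{A3}.

\end{document}
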